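\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\td}{\mathbb{T}^d}
\newcommand{\bdry}{\partial\Omega}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf An Energy Method for Neumann Problems\\ with First-Order Oscillating Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shen and Zhuge on the homogenization of periodic elliptic systems with first-order oscillating Neumann data in strictly convex domains. Both the rate of convergence in $L^2$ and the $W^{1,q}$ estimate of the homogenized data are derived from energy estimates and Fourier series. The proof also removes the loss in the exponent: the rate is $\e^{1/2}$ in dimension four or higher, and $(\e|\ln\e|)^{1/2}$ in dimension three.
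\end{abstract}

\section{Introduction}

We study the limit, as $\e\to0$, of solutions of the Neumann problem
\begin{equation}\label{NP}
\left\{
\begin{aligned}
&-\dv\big(A(x/\e)\nabla u_\e\big)=0 &&\text{in }\Omega,\\
&n\cdot A(x/\e)\nabla u_\e=T_{ij}\cdot\nabla\big\{g_{ij}(x,x/\e)\big\}+g_0(x,x/\e)-c_\e &&\text{on }\bdry.
\end{aligned}
\right.
\end{equation}
Here $u_\e$ takes values in $\R^m$, $n$ is the outward unit normal, and $T_{ij}=n_ie_j-n_je_i$. The constant $c_\e$ is the mean of $g_0(x,x/\e)$ over $\bdry$. It makes the problem solvable, and it vanishes when the data are already compatible.

The following hypotheses are in force throughout. The domain $\Omega\subset\R^d$ is bounded, smooth and strictly convex, in the sense that its principal curvatures are positive. The functions $A(y)$, $g_0(x,y)$ and $g_{ij}(x,y)$ are smooth, and 1-periodic in $y$. For some $\mu>0$,
\begin{equation}\label{ell}
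\mu|\xi|^2\le A(y)\xi\cdot\xi\le\mu^{-1}|\xi|^2\qquad\text{for all }\xi\in\R^{m\times d}.
\end{equation}
No symmetry of $A$ is required. Let $\widehat A$ be the homogenized matrix, and let $\langle\cdot\rangle$ denote the mean in $y\in\td$. The limit problem has the form
\begin{equation}\label{NP0}
\left\{
\begin{aligned}
&-\dv\big(\widehat A\nabla u_0\big)=0 &&\text{in }\Omega,\\
&n\cdot\widehat A\nabla u_0=T_{ij}\cdot\nabla\overline g_{ij}+\langle g_0\rangle-c_0 &&\text{on }\bdry,
\end{aligned}
\right.
\end{equation}
where $c_0$ is the mean of $\langle g_0\rangle$ over $\bdry$.

\begin{theorem}\label{main}
Let $d\ge3$. There is a bounded function $\overline g=\{\overline g_{ij}\}$ on $\bdry$, whose value at $x$ is determined by $A$, $n(x)$ and $\{g_{ij}(x,\cdot)\}$, with the following two properties. First,
\begin{equation}\label{reg}
\|\overline g\|_{W^{1,q}(\bdry)}\le C_q\sup_{y\in\td}\|g(\cdot,y)\|_{C^1(\bdry)}\qquad\text{for all }q<d-1,
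\end{equation}
where $g=\{g_{ij}\}$ and $C_q$ depends only on $d$, $m$, $\mu$, $q$, $\Omega$ and $\|A\|_{C^N(\td)}$, with $N=N(d)$. Second, the solutions of \eqref{NP} and \eqref{NP0} with $\int_\Omega u_\e=\int_\Omega u_0=0$ satisfy, for $0<\e<1$,
\begin{equation}\label{rate}
\|u_\e-u_0\|_{L^2(\Omega)}\le C
\begin{cases}
\sqrt{\e\ln(2/\e)} &\text{if }d=3,\\
\sqrt\e &\text{if }d\ge4,
\end{cases}
\end{equation}
where $C$ depends only on $d$, $m$, $A$, $\Omega$, $g_0$ and $g$.
\end{theorem}

This contains Theorem 1.1 of Shen and Zhuge \cite{SZ18}, which asserts \eqref{reg} and the rate $C_\sigma\e^{1/2-\sigma}$ for every $\sigma\in(0,1/2)$. The homogenized data are the same as theirs (Remark \ref{same}). As far as we know, the estimate \eqref{rate} without the loss $\sigma$ is new.

The subject was first developed for oscillating Dirichlet data. G\'erard-Varet and Masmoudi \cite{GM11,GM12} proved homogenization with an algebraic rate. Armstrong, Kuusi, Mourrat and Prange \cite{AKMP} reached the rate $\e^{1/2-\sigma}$ for $d\ge4$, and Zhuge \cite{Z18} extended their method to domains of finite type. For constant coefficients, Aleksanyan, Shahgholian and Sj\"olin \cite{ASS} obtained the same rates as in \eqref{rate}.

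The proof in \cite{SZ18} follows the scheme of \cite{AKMP}. It starts from the expansion of Neumann functions in \cite{KLS14}, which rests on the uniform Lipschitz estimates of \cite{KLS13,AS}. It then uses decay estimates in half-spaces with Diophantine normals, weighted inequalities from the theory of $A_p$ weights, and a Calder\'on--Zygmund decomposition of $\bdry$. The later paper \cite{SZ20} extends \eqref{reg} to all $q<\infty$ by a further use of Lipschitz and weighted estimates. We do not reprove that extension, nor the Dirichlet results of \cite{SZ18}.

Our proof uses none of these tools. Besides Sobolev space calculus and the definition of the periodic correctors, it needs only the $H^2$ estimate for the Neumann problem with constant coefficients. It has three steps.

In Section 3 we lift the half-space problem to $\td\times(0,\infty)$ and add a zeroth-order term $\lambda^2$. The solution $V$ is then a differentiable function of the normal, at rational directions as well. We may therefore let the normal vary with the boundary point, and there is no need to cut $\bdry$ into pieces. The energy estimate bounds the derivative of the solution by the first power of a small-divisor function $K$. Since $K\in L^q(\bdry)$ for $q<d-1$, uniformly in $\lambda$, this gives \eqref{reg} in Section 4.

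In Section 5 we compare $\nabla u_\e$ with the gradient of $V$. Let $E$ be the $L^2$ distance from $u_\e$ to the homogenized solution built with the parameter $\lambda$. An energy estimate for the operator $\lambda^2\e^{-2}-\dv A(x/\e)\nabla$ bounds the error in the gradient in terms of $E$ itself.

In Section 6 we test \eqref{NP} with a two-scale expansion of the dual solution. This only requires knowledge of $\nabla u_\e$ within distance $\e$ of $\bdry$, and it yields
\[
E\le C\frac{\lambda}{\sqrt\e}\,E+C\frac\e\lambda\,\|K\|_{L^2(\bdry)}.
\]
When $\lambda$ is a small multiple of $\sqrt\e$, the first term is absorbed. The same inequality, used along a dyadic sequence, removes the parameter $\lambda$.

Several ingredients are borrowed. The lifting and the use of small divisors on the torus come from \cite{GM11,GM12}. We write the lifting in variables in which the coefficients do not depend on the depth, as Moskow \cite{M26} also does. Regularizing a corrector equation by a zeroth-order term is a standard device, going back at least to \cite{PV}. Oscillating test functions are due to Murat and Tartar \cite{MT}; for flux correctors and duality in $L^2$ estimates see \cite{JKO,Su,Sh}. The formula for $\overline g$ is that of \cite{SZ18}, which is modeled on \cite{AKMP}. What we add is the variable-normal ansatz with its derivative bound (Theorem \ref{deriv}) and the absorption argument.

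Repeated indices are summed. Constants $C$ never depend on $\e$, $\lambda$ or the point of $\bdry$. A norm $\|\cdot\|$ without subscript is that of $L^2(\Omega)$.

\section{Preliminaries}

We write $\xi\in\R^{m\times d}$ as $(\xi_1,\dots,\xi_d)$ with $\xi_j\in\R^m$. Thus $(A\xi)_i=a_{ij}\xi_j$ with $m\times m$ matrices $a_{ij}$, and the adjoint $A^*$ has entries $a_{ji}^T$. For $v\in\R^d$ and $U\in\R^m$ we put $v\cdot\xi=v_j\xi_j$ and $v\otimes U=(v_1U,\dots,v_dU)$.

Let $\chi^*\xi$ be the periodic solution with mean zero of $\dv A^*(\xi+\nabla\chi^*\xi)=0$. It is smooth in $y$ and linear in $\xi$. The field $b=A^*(\xi+\nabla\chi^*\xi)-\widehat A^*\xi$ has zero divergence and zero mean, and $\widehat A\xi\cdot\xi\ge\mu|\xi|^2$; see \cite{Sh}. Hence the flux corrector $S_{ij}\xi=\Delta^{-1}(\partial_ib_j-\partial_jb_i)$ satisfies
\begin{equation}\label{flux}
S_{ij}=-S_{ji},\qquad \partial_iS_{ij}\xi=\big(A^*(\xi+\nabla\chi^*\xi)-\widehat A^*\xi\big)_j.
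\end{equation}

Given $f\in L^2(\Omega;\R^m)$ with mean zero, we define the dual solution $w\in H^1(\Omega;\R^m)$ by
\begin{equation}\label{dual}
\int_\Omega\nabla\varphi\cdot\widehat A^*\nabla w=\int_\Omega\varphi\cdot f\quad\text{for all }\varphi\in H^1(\Omega;\R^m),\qquad\int_{\bdry}w=0.
\end{equation}
By classical regularity \cite[Chapter 4]{Mc}, $\|w\|_{H^2(\Omega)}\le C\|f\|$ and $n\cdot\widehat A^*\nabla w=0$ on $\bdry$.

Let $\delta(x)=\operatorname{dist}(x,\bdry)$ and $\Omega_r=\{x\in\Omega:\delta(x)<r\}$. Fix $r_0\in(0,1)$ such that $(x,r)\mapsto x-rn(x)$ is a diffeomorphism of $\bdry\times[0,r_0]$ onto $\overline{\Omega_{r_0}}$. For $x\in\Omega_{r_0}$ let $\widehat x=x+\delta(x)n(\widehat x)$ be the nearest boundary point, so that $\nabla\delta(x)=-n(\widehat x)$. Fix a smooth function $\eta(t)$ equal to $1$ for $t\le1/2$ and to $0$ for $t\ge1$. We assume that $\e\le r_0/2$. For larger $\e$, the estimate \eqref{rate} follows from the energy bounds for $u_\e$ and $u_0$.

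On the cylinder $Z=\td\times(0,\infty)$, with variables $(y,t)$, we use the operator and the norms
\[
D=\nabla_y-n\,\partial_t,\qquad \|U\|_s^2=\int_0^\infty\|U(\cdot,t)\|^2_{H^s(\td)}\,dt\quad(s\in\R).
\]
Let $H^\infty(Z)=\bigcap_sH^s(Z)$, with its Fr\'echet topology. By a \emph{profile} we mean a $C^1$ map $x\mapsto U(x,\cdot,\cdot)$ from $\bdry$ to $H^\infty(Z)$. When $D$ acts on a profile, $n=n(x)$. The symbol $\nabla_x$ denotes the gradient along $\bdry$ with $(y,t)$ fixed. To a profile we attach the function
\[
U^\e(x)=U\big(\widehat x,\,x/\e,\,\delta(x)/\e\big),\qquad x\in\Omega_{r_0}.
\]
If $U$ vanishes for $t\ge1$, we extend $U^\e$ by zero to $\Omega$. For a function of $y$ alone, such as $A$, we write $A^\e(x)=A(x/\e)$ on all of $\Omega$.

\begin{lemma}
For every profile $U$,
\begin{gather}
\partial_j(U^\e)=\e^{-1}(D_jU)^\e+O\big(|(\nabla_xU)^\e|\big),\label{chain}\\
\int_{\Omega_{r_0}}|U^\e|^2\le C\e\int_{\bdry}\|U(x)\|_d^2\,d\sigma(x),\label{sample}
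\end{gather}
and \eqref{sample} also holds with $\nabla_xU$ in place of $U$. For $\psi\in H^1(\Omega)$ and $\beta\in L^2(\bdry\times(0,1))$,
\begin{gather}
\|\psi\|_{L^2(\Omega_\e)}\le C\sqrt\e\,\|\psi\|_{H^1(\Omega)},\label{strip}\\
\Big|\frac1\e\int_{\Omega_\e}\beta\big(\widehat x,\delta/\e\big)\psi-\int_{\bdry}\Big(\int_0^1\beta\,dt\Big)\psi\Big|\le C\sqrt\e\,\|\beta\|_{L^2}\|\psi\|_{H^1(\Omega)}.\label{collapse}
\end{gather}
\end{lemma}

\begin{proof}
The first formula is the chain rule. For the others we integrate in the coordinates $x-rn(x)$, whose Jacobian is bounded and equals $1+O(r)$. Then \eqref{sample} follows from $H^d(\td)\subset C(\td)$. Integration along the normals gives
\[
\|\psi(\cdot-rn)-\psi\|_{L^2(\bdry)}\le C\sqrt r\,\|\nabla\psi\|.
\]
With the trace inequality, this proves \eqref{strip} and \eqref{collapse}.
\end{proof}

The divergence theorem shows that $\int_{\bdry}T_{ij}\cdot\nabla\varphi=0$ for smooth $\varphi$, so we may integrate by parts with $T_{ij}\cdot\nabla$ on $\bdry$. It also shows that if $\Sigma_{ij}=-\Sigma_{ji}\in H^1(\Omega;\R^m)$, then
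\begin{equation}\label{stokes}
\int_\Omega\partial_i\Sigma_{ij}\cdot\partial_j\varphi=\int_{\bdry}n_i\Sigma_{ij}\cdot\partial_j\varphi.
\end{equation}
We use this to move the Neumann data into the layer $\Omega_\e$. Put $\gamma_{ij}=g_{ij}-g_{ji}$, and define two smooth profiles, both vanishing for $t\ge1$, by
\begin{equation}\label{FB}
F_j=-D_i\big\{\eta(t)\gamma_{ij}(x,y)\big\},\qquad (B\xi)_j=D_i\big\{\eta(t)S_{ij}(y)\xi\big\}.
\end{equation}

\begin{lemma}
There is a function $R_0$ with $\|R_0\|\le C\sqrt\e$ such that, for all $\varphi\in H^1(\Omega;\R^m)$,
\begin{equation}\label{weak}
\int_\Omega A^\e\nabla u_\e\cdot\nabla\varphi=\int_\Omega\big(\e^{-1}F^\e+R_0\big)\cdot\nabla\varphi+\int_{\bdry}\big(g_0(x,x/\e)-c_\e\big)\cdot\varphi.
\end{equation}
The last integral is bounded by $C\|\nabla\varphi\|$, and $\e^{-1}\|F^\e\|+\|\nabla u_\e\|\le C\e^{-1/2}$.
\end{lemma}

\begin{proof}
It suffices to take $\varphi$ smooth. By an integration by parts on $\bdry$ and \eqref{stokes},
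\[
\int_{\bdry}T_{ij}\cdot\nabla\{g_{ij}(x,x/\e)\}\cdot\varphi
=-\int_{\bdry}n_i\gamma_{ij}(x,x/\e)\cdot\partial_j\varphi
=-\int_\Omega\partial_i\big\{(\eta\gamma_{ij})^\e\big\}\cdot\partial_j\varphi.
\]
Now \eqref{chain} and \eqref{sample} give \eqref{weak} and the bounds for $R_0$ and $F^\e$. The function $g_0(x,x/\e)-c_\e$ is bounded and has mean zero on $\bdry$, so the trace and Poincar\'e inequalities bound the last integral. Finally, take $\varphi=u_\e$.
\end{proof}

\section{Regularized Neumann problems in a half-space}

Let $0<\lambda\le1$. For a unit vector $n$, put $P=I-n\otimes n$ and
\begin{equation}\label{K}
K=K_\lambda(n)=\sup_{k\in\mathbb Z^d\setminus\{0\}}\frac1{|k|^{d+1}(\lambda+|Pk|)}.
\end{equation}
Note that $1/2\le K\le1/\lambda$. We regard $K$ as a function on $\bdry$ by taking $n=n(x)$. The next lemma is the only place where convexity is used.

\begin{lemma}\label{Kint}
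Let $\Lambda=\Lambda(\lambda)$ be $\sqrt{\ln(2/\lambda)}$ if $d=3$, and $1$ if $d\ge4$. Then
\[
\|K\|_{L^2(\bdry)}\le C\Lambda,\qquad\|K\|_{L^q(\bdry)}\le C_q\quad\text{for }1\le q<d-1.
\]
\end{lemma}

\begin{proof}
For $q\ge1$ we have $K^q\le\sum_{k\ne0}|k|^{-d-1}\big(\lambda+|Pk|/|k|\big)^{-q}$, and $|Pk|/|k|$ is the sine of the angle between $n$ and $k$. The Gauss map is a diffeomorphism of $\bdry$ onto the sphere. Hence
\[
\int_{\bdry}K^q\,d\sigma\le C_q\int_0^1\frac{r^{d-2}\,dr}{(\lambda+r)^q},
\]
and both estimates follow.
\end{proof}

Let $X=\{U\in L^2(Z;\R^m):DU\in L^2(Z)\}$ and $[U]_s=\lambda\|U\|_s+\|DU\|_s$. The norm $[\,\cdot\,]_0$ is equivalent to a Hilbert norm on $X$. Since $n$ is a unit vector and $Pn=0$,
\begin{equation}\label{dt}
PDU=P\nabla_yU,\qquad\partial_tU=n\cdot\nabla_yU-n\cdot DU.
\end{equation}

\begin{lemma}
For $U\in X$ and $s\in\R$,
\begin{equation}\label{poinc}
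\|U-\langle U\rangle\|_{s-d-1}\le CK[U]_s,\qquad\|\partial_tU\|_s\le CK[U]_{s+d+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_k(t)$ be the Fourier coefficients of $U$ in $y$. Those of $PDU$ are $2\pi i\,Pk\otimes U_k$, and $|k|^{-d-1}|U_k|\le K(\lambda+|Pk|)|U_k|$ for $k\ne0$. This gives the first inequality. The second follows from the first and \eqref{dt}, because $\nabla_yU=\nabla_y(U-\langle U\rangle)$.
\end{proof}

We now solve the problem
\begin{equation}\label{cell}
\int_Z\big(\lambda^2U\cdot\Phi+A(y)DU\cdot D\Phi\big)=\int_Z\big(\mathcal F\cdot D\Phi+h\cdot\Phi\big)\qquad\text{for all }\Phi\in H^\infty(Z;\R^m).
\end{equation}
For $U\in H^\infty(Z)$ this says that the flux $J=ADU-\mathcal F$ satisfies
\begin{equation}\label{strong}
\lambda^2U-D\cdot J=h\quad\text{in }Z,\qquad n\cdot J=0\quad\text{at }t=0.
\end{equation}

\begin{prop}\label{exist}
For $\mathcal F,h\in H^\infty(Z)$, problem \eqref{cell} has a unique solution $U\in H^\infty(Z)$. For integers $s\ge0$,
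\begin{equation}\label{energy}
[U]_s\le C_s\big\{\|\mathcal F\|_s+K\|h\|_{s+d+1}+\lambda^{-1}\|\langle h\rangle\|_0\big\}.
\end{equation}
For fixed $\lambda$, the map $(\mathcal F,h)\mapsto U$ is continuous in $H^\infty(Z)$, uniformly in $n$.
\end{prop}

\begin{proof}
Uniqueness follows by taking $\Phi=U$. For $\Phi\in X$, \eqref{poinc} gives
\[
\Big|\int_Zh\cdot\Phi\Big|\le\|h\|_{d+1}\|\Phi-\langle\Phi\rangle\|_{-d-1}+\|\langle h\rangle\|_0\|\Phi\|_0
\le C\big\{K\|h\|_{d+1}+\lambda^{-1}\|\langle h\rangle\|_0\big\}[\Phi]_0.
\]
The Lax--Milgram theorem in $X$ therefore yields a solution satisfying \eqref{energy} with $s=0$. Translations in $y$ preserve $X$ and commute with $D$. By difference quotients, $\partial_{y_l}U$ lies in $X$ and solves the same problem with data $\partial_{y_l}\mathcal F-(\partial_lA)DU$ and $\partial_{y_l}h$. Induction gives \eqref{energy} for all $s$.

By \eqref{dt}, all the norms $\|U\|_s$ and $\|\partial_tU\|_s$ are now under control. In the equation \eqref{strong}, the coefficient of $\partial_t^2U$ is $-n_in_ja_{ij}(y)$, which is uniformly invertible. So the equation bounds the higher derivatives in $t$, one after another. This proves that $U\in H^\infty(Z)$, and the continuity.
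\end{proof}

The next theorem is the key estimate.

\begin{theorem}\label{deriv}
Let $\mathcal F$ be a smooth profile that does not depend on $\lambda$. Let $U(x)$ solve \eqref{cell} with $n=n(x)$, $\mathcal F=\mathcal F(x)$ and $h=0$. Then $U$ is a profile, and for integers $s\ge0$,
\begin{equation}\label{key}
\lambda\|U\|_s+\|DU\|_s\le C_s,\qquad\lambda\|\nabla_xU\|_s+\|\nabla_x(DU)\|_s\le C_sK.
\end{equation}
The constant $C_s$ depends only on $d$, $m$, $\mu$, $s$, $\Omega$, $\|A\|_{C^{s+d+2}}$ and the supremum over $\bdry$ of $\|\mathcal F\|_{s+d+2}+\|\nabla_x\mathcal F\|_s$.
\end{theorem}

\begin{proof}
The first bound is \eqref{energy}. Let primes denote quantities at a second point $x'$, and put $\nu=n'-n$. Then $D'=D-\nu\,\partial_t$, and the equation for $U'$ reads
\[
\int_Z\big(\lambda^2U'\cdot\Phi+J'\cdot D\Phi\big)=\int_Z(\nu\cdot J')\cdot\partial_t\Phi,\qquad J'=ADU'-A(\nu\otimes\partial_tU')-\mathcal F'.
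\]
We replace $\partial_t\Phi$ by $n\cdot\nabla_y\Phi-n\cdot D\Phi$, integrate by parts in $y$, and subtract the equation for $U$. It follows that $U'-U$ solves \eqref{cell}, with normal $n$, for the data
\[
\mathcal F'-\mathcal F+A(\nu\otimes\partial_tU')-n\otimes(\nu\cdot J')\qquad\text{and}\qquad-n\cdot\nabla_y(\nu\cdot J').
\]
For fixed $\lambda$, Proposition \ref{exist} shows that these data are $O(|x'-x|)$ in every $H^s(Z)$, and hence so is $U'-U$. Let $x'\to x$ along a curve of unit speed, and denote derivatives along it by a dot. The difference quotients of $U$ converge in $H^\infty(Z)$ to the solution $\dot U$ for the data
\[
\mathcal F_1=\dot{\mathcal F}+A(\dot n\otimes\partial_tU)-n\otimes(\dot n\cdot J),\qquad h_1=-n\cdot\nabla_y(\dot n\cdot J).
\]
The subtraction above works equally well when $h\ne0$, and shows that solutions of \eqref{cell} depend continuously on $n$ and on the data. Hence $\dot U$ is continuous, and $U$ is a profile.

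By \eqref{poinc} and the first bound in \eqref{key}, we have $\|\partial_tU\|_s\le C_sK$ and $\|J\|_{s+d+2}\le C_s$. Thus $\|\mathcal F_1\|_s\le C_sK$ and $\|h_1\|_{s+d+1}\le C_s$. Moreover $\langle h_1\rangle=0$, since $h_1$ is a derivative in $y$. So \eqref{energy} gives $[\dot U]_s\le C_sK$. The derivative of $DU$ is $D\dot U-\dot n\otimes\partial_tU$, and the second bound in \eqref{key} follows.
\end{proof}

\section{Construction and regularity of the homogenized data}

Recall the profiles $F$ and $B$ from \eqref{FB}. Define $V$ and $W\xi$, both depending on $\lambda$, by
\begin{align}
\int_Z\big(\lambda^2V\cdot\Phi+ADV\cdot D\Phi\big)&=\int_ZF\cdot D\Phi,\label{V}\\
\int_Z\big(\lambda^2W\xi\cdot\Phi+A^*DW\xi\cdot D\Phi\big)&=-\int_ZB\xi\cdot D\Phi,\label{W}
\end{align}
for all $\Phi\in H^\infty(Z;\R^m)$. Theorem \ref{deriv} applies to both. Taking $\Phi=W\xi$ in \eqref{V} and $\Phi=V$ in \eqref{W}, we find that $\int_ZF\cdot DW\xi=-\int_ZDV\cdot B\xi$. We may therefore define $\widetilde g^{\,\lambda}:\bdry\to\R^{m\times d}$ by either of the expressions
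\begin{equation}\label{gt}
\widetilde g^{\,\lambda}\cdot\xi=-\int_ZF\cdot\big(\xi+\nabla\chi^*\xi+DW\xi\big)=-\int_ZG\cdot\xi,
\end{equation}
where $G$ is the profile given by
\begin{equation}\label{G}
G\cdot\xi=F\cdot(\xi+\nabla\chi^*\xi)-DV\cdot B\xi.
\end{equation}
The first expression will give the regularity, and the second the rate. Finally, put
\begin{equation}\label{gbar}
\overline g^{\,\lambda}_{jl}=n_i\,\widehat a_{ji}\,\widehat a(n)^{-1}\,\widetilde g^{\,\lambda}_l,\qquad\text{where }\widehat a(n)=n_in_j\widehat a_{ij}.
\end{equation}

\begin{theorem}\label{data}
Let $M_g=\sup_y\|g(\cdot,y)\|_{C^1(\bdry)}$. Then
\begin{equation}\label{gbound}
|\widetilde g^{\,\lambda}|+|\overline g^{\,\lambda}|\le CM_g,\qquad|\nabla_x\overline g^{\,\lambda}|\le CM_gK,
\end{equation}
where $C$ depends only on $d$, $m$, $\mu$, $\Omega$ and $\|A\|_{C^N}$, with $N=N(d)$. As $\lambda\to0$, the functions $\widetilde g^{\,\lambda}$ and $\overline g^{\,\lambda}$ converge at every point of $\bdry$. Their limits $\widetilde g(x)$ and $\overline g(x)$ are determined by $A$, $n(x)$ and $g(x,\cdot)$, and $\overline g$ satisfies \eqref{reg}.
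\end{theorem}

\begin{proof}
Let $Y=\xi+\nabla\chi^*\xi+DW\xi$, with $|\xi|=1$. An integration by parts in $y$ turns \eqref{gt} into
\[
\widetilde g^{\,\lambda}\cdot\xi=-\int_0^1\!\!\int_{\td}\gamma_{ij}\cdot\big(\eta\,\partial_{y_i}Y_j+\eta'n_iY_j\big)\,dy\,dt.
\]
By Theorem \ref{deriv}, $\|DW\xi\|_1\le C$ and $\|\nabla_x(DW\xi)\|_1\le CK$, with constants that do not involve $g$. This proves \eqref{gbound}.

Fix $x$, and let $\mathcal G$ be the closure in $L^2(Z)$ of $\{D\Phi:\Phi\in H^\infty(Z;\R^m)\}$. The fields $DW\xi$ are bounded in $\mathcal G$, and $\lambda^2\|W\xi\|_0\le C\lambda$. By \eqref{W}, any weak limit point $\Gamma\in\mathcal G$ of these fields as $\lambda\to0$ satisfies
\begin{equation}\label{limit}
\int_Z(A^*\Gamma+B\xi)\cdot\Gamma'=0\qquad\text{for all }\Gamma'\in\mathcal G.
\end{equation}
By ellipticity this equation has at most one solution in $\mathcal G$. So $DW\xi$ converges weakly to $\Gamma$, which does not depend on $g$ and depends on $x$ only through $n(x)$. The pointwise convergence now follows from \eqref{gt} and \eqref{gbar}.

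For $1<q<d-1$, Lemma \ref{Kint} and \eqref{gbound} give $\|\overline g^{\,\lambda}\|_{W^{1,q}(\bdry)}\le C_qM_g$. This bound passes to the limit by weak compactness. Smaller $q$ follow from H\"older's inequality.
\end{proof}

Since $d\ge3$, we have $L^q(\bdry)\subset H^{-1/2}(\bdry)$ for $q<d-1$ close to $d-1$. Hence \eqref{NP0} has a unique solution $u_0\in H^1(\Omega;\R^m)$ with mean zero. Let $u_0^\lambda$ be the solution obtained with $\overline g^{\,\lambda}$ in place of $\overline g$.

\begin{lemma}\label{ulam}
We have $\|\nabla u_0^\lambda\|\le C\Lambda$, and $u_0^\lambda\to u_0$ in $L^2(\Omega)$ as $\lambda\to0$. If $f$ and $w$ are as in \eqref{dual}, then
\begin{equation}\label{transp}
\int_\Omega u_0^\lambda\cdot f=-\int_{\bdry}\widetilde g^{\,\lambda}\cdot\nabla w+\int_{\bdry}\langle g_0\rangle\cdot w.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gbound} and Lemma \ref{Kint}, the Neumann data of $u_0^\lambda$ have norm at most $C\Lambda$ in $L^2(\bdry)$. This gives the first claim. Next, the condition $n_i\widehat a_{ji}^{\,T}\partial_jw=0$ implies that
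\[
n_i\,\widehat a_{ji}^{\,T}\,(T_{jl}\cdot\nabla w)=\widehat a(n)^T\partial_lw\qquad\text{on }\bdry.
\]
In view of \eqref{gbar}, this yields $\overline g^{\,\lambda}_{jl}\cdot(T_{jl}\cdot\nabla w)=\widetilde g^{\,\lambda}\cdot\nabla w$. We obtain \eqref{transp} by testing the equation for $u_0^\lambda$ with $w$ and integrating by parts on $\bdry$. The same identity holds for $u_0$ and $\widetilde g$. Subtracting, and taking $f=u_0^\lambda-u_0$, we get
\[
\|u_0^\lambda-u_0\|\le C\|\widetilde g^{\,\lambda}-\widetilde g\|_{L^2(\bdry)},
\]
which tends to zero by dominated convergence.
\end{proof}

\begin{remark}\label{same}
This remark is not needed for the proof. For Diophantine $n(x)$, hence for almost every $x$, Shen and Zhuge construct a half-space corrector $V^*(\theta,t)$ that tends rapidly to a constant as $t\to\infty$, with all its derivatives \cite[Sections 3 and 5]{SZ18}. After subtracting this constant, $V^*(y+tn,t)\xi$ belongs to $H^\infty(Z)$ and solves \eqref{W} with $\lambda=0$. Its $D$-gradient is therefore the solution $\Gamma$ of \eqref{limit}. Integrating by parts in $Z$ in the limit of \eqref{gt}, we obtain
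\[
\widetilde g(x)\cdot\xi=\int_{\td}g_{ij}(x,y)\cdot\Big(T_{ij}\cdot\big(\xi+\nabla\chi^*(y)\xi+\nabla_\theta V^*(y,0)\xi\big)\Big)\,dy.
\]
This is the function $\widetilde g$ of \cite[Section 6]{SZ18}. There too, $\overline g$ is obtained from $\widetilde g$ by eliminating the normal derivative of the dual solution.
\end{remark}

\section{Approximation in the boundary layer}

From now on $0<\lambda\le\sqrt\e$. We write
\begin{equation}\label{Erho}
E=\|u_\e-u_0^\lambda\|,\qquad\rho=\frac{\e\Lambda}\lambda,
\end{equation}
and note that $\sqrt\e\le C\rho$. The first lemma approximates $\nabla u_\e$ with an error that involves $E$.

\begin{lemma}\label{grad}
With $V$ given by \eqref{V},
\begin{equation}\label{gradest}
\sqrt\e\,\big\|\nabla u_\e-\e^{-1}(DV)^\e\big\|_{L^2(\Omega_\e)}\le C\frac\lambda{\sqrt\e}\,E+C\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\eta(\delta/r_0)$, which equals $1$ in $\Omega_\e$. Put $v=\zeta V^\e$, $J=ADV-F$ and $M=\lambda/\e$. By \eqref{strong}, $D\cdot J=\lambda^2V$. So \eqref{chain} gives
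\[
\nabla v=\e^{-1}\zeta(DV)^\e+R_1,\qquad\dv\big(\e^{-1}\zeta J^\e\big)=M^2v+R_2,
\]
where $R_1$ and $R_2$ vanish outside $\Omega_{r_0}$ and
\[
|R_1|\le C\big(|V^\e|+|(\nabla_xV)^\e|\big),\qquad|R_2|\le C\e^{-1}\big(|J^\e|+|(\nabla_xJ)^\e|\big).
\]
By \eqref{sample}, \eqref{key} and Lemma \ref{Kint},
\begin{equation}\label{R}
\|R_1\|+M^{-1}\|R_2\|\le C\sqrt\e\,\Lambda/\lambda.
\end{equation}
We have $\e^{-1}\zeta J^\e=A^\e(\nabla v-R_1)-\e^{-1}F^\e$, and $n\cdot J^\e=0$ on $\bdry$. Hence, for $\varphi\in H^1(\Omega;\R^m)$,
\[
\int_\Omega\big(A^\e\nabla v\cdot\nabla\varphi+M^2v\cdot\varphi\big)=\int_\Omega\big(\e^{-1}F^\e+A^\e R_1\big)\cdot\nabla\varphi-\int_\Omega R_2\cdot\varphi.
\]
When we subtract this from \eqref{weak}, the large term $\e^{-1}F^\e$ cancels. For $z=u_\e-u_0^\lambda-v$ we get
\begin{align*}
\int_\Omega\big(A^\e\nabla z\cdot\nabla\varphi+M^2z\cdot\varphi\big)
&=\int_\Omega\big(M^2(u_\e-u_0^\lambda)+R_2\big)\cdot\varphi+\int_{\bdry}\big(g_0(x,x/\e)-c_\e\big)\cdot\varphi\\
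&\quad+\int_\Omega\big(R_0-A^\e R_1-A^\e\nabla u_0^\lambda\big)\cdot\nabla\varphi.
\end{align*}
Take $\varphi=z$. Young's inequality, \eqref{R} and Lemma \ref{ulam} give
\[
\|\nabla z\|\le C\big(ME+M^{-1}\|R_2\|+\|R_1\|+\|\nabla u_0^\lambda\|+1\big)\le C\big(ME+\sqrt\e\,\Lambda/\lambda\big).
\]
In $\Omega_\e$ we have $\nabla u_\e-\e^{-1}(DV)^\e=\nabla z+\nabla u_0^\lambda+R_1$, and \eqref{gradest} follows.
\end{proof}

The second lemma computes oscillatory integrals over the layer.

\begin{lemma}\label{avg}
Let $G$ be a scalar profile that vanishes for $t\ge1$ and satisfies $\|G\|_s\le C_s$ and $\|\nabla_xG\|_s\le C_sK$ for all $s$. Then, for $\psi\in H^1(\Omega)$,
\begin{equation}\label{avg1}
\Big|\frac1\e\int_\Omega G^\e\psi-\int_{\bdry}\Big(\int_ZG\Big)\psi\Big|\le C\rho\,\|\psi\|_{H^1(\Omega)}.
\end{equation}
Moreover,
\begin{equation}\label{avg2}
\Big|\int_{\bdry}\big(g_0(x,x/\e)-\langle g_0\rangle\big)\psi\Big|\le C\rho\,\|\psi\|_{H^1(\Omega)}.
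\end{equation}
\end{lemma}

\begin{proof}
The mean $\langle G\rangle$ is handled by \eqref{collapse}, so we may assume that $\langle G\rangle=0$. Define profiles $H$ and $Q$, both vanishing for $t\ge1$, through Fourier coefficients in $y$:
\[
H_k=\frac{G_k}{\lambda^2+4\pi^2|Pk|^2},\qquad Q=P\nabla_yH.
\]
Since $n\cdot Q=0$, we have $G=\lambda^2H-\dv_yQ=\lambda^2H-D\cdot Q$. The multipliers that take $G$ to $\lambda H$ and to $Q$ are bounded by $C(\lambda+|Pk|)^{-1}$. Their derivatives in $x$ are bounded by $C|k|(\lambda+|Pk|)^{-2}$. As $(\lambda+|Pk|)^{-1}\le\min\{\lambda^{-1},K|k|^{d+1}\}$ for $k\ne0$, we obtain
\[
\lambda\|H\|_d+\|Q\|_d+\lambda\|\nabla_xQ\|_d\le CK.
\]
By \eqref{chain}, $\e^{-1}G^\e=\e^{-1}\lambda^2H^\e-\dv(Q^\e)+O(|(\nabla_xQ)^\e|)$. We multiply by $\psi$ and integrate by parts. No boundary term appears, because $n\cdot Q^\e=0$ on $\bdry$. By \eqref{sample}, Lemma \ref{Kint} and \eqref{strip},
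\begin{align*}
\Big|\frac1\e\int_\Omega G^\e\psi\Big|&\le C\sqrt\e\,\Lambda\Big\{\Big(\frac\lambda\e+\frac1\lambda\Big)\|\psi\|_{L^2(\Omega_\e)}+\|\nabla\psi\|\Big\}\\
&\le C\Lambda\Big(\lambda+\frac\e\lambda+\sqrt\e\Big)\|\psi\|_{H^1(\Omega)}.
\end{align*}
This is \eqref{avg1}, since $\lambda\le\sqrt\e\le\e/\lambda$.

For \eqref{avg2}, apply \eqref{avg1} to the components of $G=-\eta'(t)\,g_0(x,y+tn(x))$. Here $\int_ZG=\langle g_0\rangle$ and $G^\e(x)=-\eta'(\delta/\e)\,g_0(\widehat x,\widehat x/\e)$. By \eqref{collapse}, $\e^{-1}\int_\Omega G^\e\psi$ differs from $\int_{\bdry}g_0(x,x/\e)\psi$ by at most $C\sqrt\e\,\|\psi\|_{H^1(\Omega)}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Theorem \ref{data} provides $\overline g$ and the estimate \eqref{reg}, so only \eqref{rate} remains. We first compare $u_\e$ with $u_0^\lambda$.

\begin{prop}\label{absorb}
There is a constant $\theta\in(0,1]$ such that, whenever $0<\e\le r_0/2$ and $0<\lambda\le\theta\sqrt\e$,
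\begin{equation}\label{final}
\|u_\e-u_0^\lambda\|\le C\,\frac\e\lambda\,\Lambda(\lambda).
\end{equation}
\end{prop}

\begin{proof}
Let $f\in L^2(\Omega;\R^m)$ have mean zero and $\|f\|\le1$, and let $w$ solve \eqref{dual}. Put
\[
w_\e=w+\e\,\chi^*(x/\e)\nabla w,\qquad\Sigma_{ij}=\e\big(1-\eta(\delta/\e)\big)S_{ij}(x/\e)\nabla w.
\]
Then $w_\e\in H^1(\Omega)$ and $\Sigma_{ij}=-\Sigma_{ji}\in H^1_0(\Omega)$. By \eqref{flux} and the definition \eqref{FB} of $B$,
\begin{align}
\nabla w_\e&=\nabla w+(\nabla\chi^*)^\e\nabla w+O\big(\e|\nabla^2w|\big),\label{e1}\\
\big((A^*)^\e\nabla w_\e\big)_j&=\big(\widehat A^*\nabla w+B^\e\nabla w\big)_j+\partial_i\Sigma_{ij}+O\big(\e|\nabla^2w|\big).\label{e2}
\end{align}
We take $\varphi=w_\e$ in \eqref{weak}. On the left we use \eqref{e2}, and the term with $\Sigma$ drops out by \eqref{stokes}. On the right we use \eqref{e1}, together with $\int_{\bdry}w=0$ and $\|w_\e-w\|_{L^2(\bdry)}\le C\e$. Since $\|\nabla u_\e\|+\e^{-1}\|F^\e\|\le C\e^{-1/2}$ and $\|R_0\|\le C\sqrt\e$, the result is
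\begin{equation}\label{tartar}
\begin{aligned}
\int_\Omega u_\e\cdot f+\int_\Omega\nabla u_\e\cdot B^\e\nabla w
&=\frac1\e\int_\Omega F^\e\cdot\big(\nabla w+(\nabla\chi^*)^\e\nabla w\big)\\
&\quad+\int_{\bdry}g_0(x,x/\e)\cdot w+O(\sqrt\e).
\end{aligned}
\end{equation}

The field $B^\e\nabla w$ vanishes outside $\Omega_\e$, and $\|B^\e\nabla w\|\le C\sqrt\e$ by \eqref{strip}. By Lemma \ref{grad}, we may therefore replace $\nabla u_\e$ with $\e^{-1}(DV)^\e$ in \eqref{tartar}, at the cost of an error $O(\lambda\e^{-1/2}E+\rho)$. With $G$ as in \eqref{G}, this gives
\[
\int_\Omega u_\e\cdot f=\frac1\e\int_\Omega G^\e\cdot\nabla w+\int_{\bdry}g_0(x,x/\e)\cdot w+O\big(\lambda\e^{-1/2}E+\rho\big).
\]
By Theorem \ref{deriv}, the components of $G$ satisfy the hypotheses of Lemma \ref{avg}. By \eqref{gt}, $\int_ZG=-\widetilde g^{\,\lambda}$. So, up to an error $O(\rho)$, the two integrals on the right add up to the right side of \eqref{transp}. We conclude that
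\[
\Big|\int_\Omega(u_\e-u_0^\lambda)\cdot f\Big|\le C_1\big(\lambda\e^{-1/2}E+\rho\big).
\]
The function $u_\e-u_0^\lambda$ has mean zero, so the supremum of the left side over $f$ is $E$, which is finite. The constant $C_1$ does not depend on $\e$ or $\lambda$. With $\theta=\min\{1,1/(2C_1)\}$ we obtain $E\le2C_1\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $j\ge0$ let $\e_j=4^{-j}\e$ and $\lambda_j=\theta\sqrt{\e_j}$. Proposition \ref{absorb} applies to both pairs $(\e_j,\lambda_j)$ and $(\e_j,\lambda_{j+1})$. Comparing $u_0^{\lambda_j}$ and $u_0^{\lambda_{j+1}}$ with the same function $u_{\e_j}$, we find that
\[
\|u_0^{\lambda_j}-u_0^{\lambda_{j+1}}\|\le C\,2^{-j}\sqrt\e\,\Lambda(\lambda_{j+1})\le C\,2^{-j}\sqrt{j+1}\,\sqrt\e\,\Lambda(\e).
\]
By Lemma \ref{ulam}, $u_0^{\lambda_j}\to u_0$ in $L^2(\Omega)$. Therefore
\[
\|u_\e-u_0\|\le\|u_\e-u_0^{\lambda_0}\|+\sum_{j\ge0}\|u_0^{\lambda_j}-u_0^{\lambda_{j+1}}\|\le C\sqrt\e\,\Lambda(\e),
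\]
which is \eqref{rate}.
\end{proof}

\end{document}
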